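\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\let\oldproofname=\proofname
\renewcommand{\proofname}{\rm\bf{\oldproofname}}

\def \Z {{\mathbb{Z}}}
\def \P {\mathcal{P}}
\def \N {\mathcal{N}}
\def \M {\mathcal{M}}
\def \B {\mathcal{B}}
\def \C {\mathcal{C}}
\def \ord {{\rm ord}}
\def \md#1{{\:({\rm mod}\ #1)}}

\title{\bf More Steiner triple systems without parallel classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct Steiner triple systems without parallel classes for infinitely many new orders
congruent to $3\md 6$, the smallest being $57$. Like the systems of Bryant and Horsley, they consist
of zero-sum triples in an abelian group, apart from boundedly many extra points and exceptional
triples. We prove that, for any fixed bound, the large orders of such systems without parallel
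classes are precisely those in finitely many families of the same shape. In particular, these orders
have density zero.
\end{abstract}

Let $V$ be a set of $v$ {\em points} and let $\B$ be a family of $3$-subsets of $V$, its {\em
triples}. If any two points lie together in exactly one triple, then $(V,\B)$ is a {\em Steiner
triple system} of order $v$. By a theorem of Kirkman \cite{Kir}, the possible orders are the
positive integers congruent to $1$ or $3\md 6$.

A set of triples covering each point exactly once is a {\em parallel class}. An old conjecture (see
\cite{ColRos}) asserts that for every $v\equiv 3\md 6$ with $v\geq 15$ some system of order $v$ has
no parallel class. Examples of orders $15$ and $21$ have long been known \cite{ColRos,MatRos}. Bryant
and Horsley \cite{BryHor} found an infinite family by modifying a construction of Schreiber
\cite{Sch} and Wilson \cite{Wil}, and to our knowledge no other orders have been settled. Bryant,
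Colbourn, Horsley and Wanless \cite{BCHW} gave systems of every order $v\equiv3\md6$ with only $o(v)$
disjoint parallel classes. In the other direction, Kwan \cite{Kwa} proved that almost all systems of
order $v\equiv3\md6$ have a parallel class, and Montgomery \cite{Mon} proved that every system of
large order $v$ has at least $(v-4)/3$ disjoint triples.

In this paper we give a second infinite family of orders, and we determine, up to a finite list of
small ingredients, all the large orders that constructions of this type can reach. We neither prove
nor disprove the conjecture. We do show that it is false when restricted to systems of this type.

As in \cite{BryHor}, let $\P$ be the set of odd primes $p$ for which $\ord_p(-2)$, the
multiplicative order of $-2$ modulo $p$, is divisible by $4$. It contains every prime congruent to
$5\md 8$ and no prime congruent to $3\md 4$. Let $\N$ be the set of positive integers, including $1$,
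whose prime divisors all lie in $\P$.

\begin{theorem}\label{existence}
Let $v\equiv 3\md 6$. If $v=5n+2$ or $v=11n+2$ for some $n\in\N$, then there is a Steiner triple
system of order $v$ with no parallel class.
\end{theorem}

The case $v=5n+2$ is the theorem of \cite{BryHor}. Since $\ord_{11}(-2)=5$, none of the orders
$11n+2$ is covered there. The new orders begin $57,189,321,453,585,717$, and they include $11p+2$
for every prime $p\equiv5\md{24}$.

Consider a system whose point set is the disjoint union of an abelian group $G$ and a set $S$. The
{\em weight} of a triple is the sum of those of its points that lie in $G$. A triple is {\em
exceptional} if it is contained in $G$ and has nonzero weight. A system has {\em defect at most $k$}
if its points can be labelled in this way with $|S|\leq k$ and with at most $k$ exceptional triples.
The systems of \cite{BryHor} have defect at most $2$, and our new ones have defect at most $14$.

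\begin{theorem}\label{converse}
For each $k\geq2$ there is a finite set $\M_k$ of positive integers such that the following holds
for all sufficiently large $v\equiv3\md6$. There is a Steiner triple system of order $v$ with defect
at most $k$ and no parallel class if and only if $v=mn+2$ for some $m\in\M_k$ and $n\in\N$.
\end{theorem}

Members of $\N$ are sums of two squares, so by Landau's theorem only $O(x/\sqrt{\log x})$ of them
are less than $x$. Thus, for fixed $k$ and almost all $v\equiv3\md6$, every system of order $v$ with
defect at most $k$ has a parallel class.

We begin by isolating the property on which the argument of \cite{BryHor} rests. In a system on
$G\cup S$, call a set of pairwise disjoint triples {\em balanced} if it covers $S$ and the elements
of $G$ that it leaves uncovered have sum zero. Every parallel class is balanced. When $|G|$ is odd
the elements of $G$ sum to zero, so a set of disjoint triples covering $S$ is balanced exactly when
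its total weight is zero. A {\em seed} of size $m$ is a system on $K\cup\{\infty_1,\infty_2\}$,
where $K$ is an abelian group of order $m$, that has no balanced set. Note that $\gcd(m,6)=1$. The
first lemma is the construction of \cite{BryHor}, with an arbitrary seed in place of the system of
order $7$ used there.

\begin{lemma}\label{product}
If there is a seed of size $m$ and $n\in\N$, then there is a seed of size $mn$ with the same number
of exceptional triples.
\end{lemma}

\begin{proof}
Let $(K\cup\{\infty_1,\infty_2\},\B^*)$ be the given seed, let $G=K\times\Z_n$, and identify $K$ with
$K\times\{0\}$. Suppose that $h\in\Z_n\setminus\{0\}$ and $(-2)^\ell h=\pm h$. Then
$(-2)^{2\ell}\equiv1\md p$ for any prime $p$ dividing the order of $h$, and so $\ell$ is even because
$p\in\P$. Hence multiplication by $-2$ permutes the pairs $\{h,-h\}$ with $h\neq0$ in cycles of even
length. Colouring these cycles alternately gives a function $\gamma:G\setminus K\rightarrow\{1,2\}$,
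depending only on the second coordinate, such that $\gamma(-g)=\gamma(g)\neq\gamma(-2g)$ for all $g$.

Let $\B^0$ consist of the $3$-subsets of $G$ that have sum zero and are not contained in $K$, and let
$$\B^\infty=\{\{-g,2g,\infty_{\gamma(g)}\}:g\in G\setminus K\}.$$
A pair of elements of $G$, not both in $K$, lies in exactly one member of $\B^0$ unless it is
$\{-g,2g\}$ for some $g\notin K$. In that case it lies in none, and $g$ is determined as its sum.
Each $x\in G\setminus K$ lies in two such pairs, given by $g=x/2$ and $g=-x$, and these values of $g$
have different colours. So $\B^0\cup\B^\infty\cup\B^*$ is the set of triples of a Steiner triple
system on $G\cup\{\infty_1,\infty_2\}$, and its exceptional triples are those of $\B^*$.

Suppose that $\C$ is a balanced set in this system. Triples of $\B^0\cup\B^*$ have weights in $K$,
and triples of $\B^\infty$ do not. So if $\C$ meets $\B^\infty$, then it contains exactly two triples
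of $\B^\infty$, and their weights $g$ and $g'$ satisfy $g+g'\in K$. But then $\gamma(g)=\gamma(g')$
and the two triples intersect. Therefore $\C\cap\B^*$ covers $\infty_1$ and $\infty_2$ and has total
weight zero, which is impossible in a seed.
\end{proof}

\begin{lemma}\label{seeds}
There are seeds of sizes $5$ and $11$.
\end{lemma}

\begin{proof}
For size $5$, follow \cite{BryHor} and take a system on $\Z_5\cup\{\infty_1,\infty_2\}$ in which the
triple through $\infty_1$ and $\infty_2$ does not contain $0$. That triple has nonzero weight, and no
two triples of the system are disjoint.

For size $11$, let $K=\Z_{11}$ and write $a$ for $10$. Take the triple $\{\infty_1,\infty_2,a\}$, the
triples formed by joining
$$\infty_1\ \text{to}\ 35,\ 08,\ 12,\ 79,\ 46\qquad\text{and}\qquad
\infty_2\ \text{to}\ 05,\ 38,\ 19,\ 47,\ 26,$$
and the following fifteen triples in $K$, whose weights are shown as subscripts.
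\begin{gather*}
01a_{0}\quad 24a_{5}\quad 37a_{9}\quad 56a_{10}\quad 89a_{5}\\
049_{2}\quad 067_{2}\quad 157_{2}\quad 168_{4}\quad 023_{5}\quad 259_{5}\quad 278_{6}\quad
458_{6}\quad 369_{7}\quad 134_{8}
\end{gather*}
These $26$ triples form a Steiner triple system of order $13$. Suppose that $\C$ is a balanced set.

Assume first that $\{\infty_1,\infty_2,a\}\in\C$. The other triples of $\C$ then come from the second
row and have total weight $1$, so there are two or three of them. The only pairs of total weight $1$
are $\{168,134\}$, $\{023,369\}$, $\{259,369\}$ and $\{278,458\}$, and in each the two triples
intersect. If there are three triples, then the one uncovered point is $0$, so they partition
$\{1,\ldots,9\}$. The point $3$ is covered by $134$ or $369$. In the first case $6$ cannot be covered.
In the second case $4$ must be covered by $458$, which leaves $127$, and this is not a triple.

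So $\C$ contains disjoint triples through $\infty_1$ and $\infty_2$. There are fifteen choices for
these, and each choice is disjoint from exactly three triples $T_1,T_2,T_3$ in $K$. The table gives
the total weight when none, one or two of these are added. The last column is filled when $T_1$ and
$T_2$ are disjoint, and $T_3$ always meets both of them.
$$
\begin{array}{cc|ccc|c|ccc|c}
\infty_1&\infty_2&T_1&T_2&T_3&\text{none}&T_1&T_2&T_3&T_1,T_2\\ \hline
35&19&24a&067&278&7&1&9&2&3\\
35&47&01a&89a&168&8&8&2&1&\\
35&26&01a&89a&049&5&5&10&7&\\
08&19&24a&37a&56a&7&1&5&6&\\
08&47&56a&259&369&8&7&2&4&\\
08&26&37a&134&157&5&3&2&7&\\
12&05&37a&89a&369&8&6&2&4&\\
12&38&56a&049&067&3&2&5&5&4\\
12&47&56a&89a&369&3&2&8&10&\\
79&05&24a&168&134&10&4&3&7&8\\
79&38&01a&24a&56a&5&5&10&4&\\
79&26&01a&458&134&2&2&8&10&8\\
46&05&37a&89a&278&4&2&9&10&\\
46&38&01a&259&157&10&10&4&1&4\\
46&19&37a&023&278&9&7&3&4&
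\end{array}
$$
No total is zero, so there is no balanced set.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{existence}]
Lemmas \ref{product} and \ref{seeds} give a seed of size $v-2$, and a seed has no parallel class.
\end{proof}

The systems of orders $3$ and $9$ have parallel classes, so $5$ and $11$ are the only seed sizes
below $13$. We do not know whether there is a seed of size $13$.

We now turn to Theorem \ref{converse}, for which we use three known results. In the first two, $G$
is an abelian group of order $N$.

\begin{itemize}
\item[(A)] (Green \cite[Theorem 1.5]{Gre}.) For all $c\geq3$ and $\eta>0$ there is a $\delta>0$ with
the following property. Let $A_1,\ldots,A_c\subseteq G$ and $\sigma\in G$. If
$a_1+\cdots+a_c=\sigma$ has at most $\delta N^{c-1}$ solutions with $a_i\in A_i$, then all solutions
can be destroyed by deleting at most $\eta N$ elements from each $A_i$.

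\item[(B)] (M\"uyesser and Pokrovskiy \cite[Section 6.3]{MuyPok}; this also follows from the main
theorem of \cite{Muy} for cycles of length $3$.) Fix a sufficiently small $\varepsilon>0$, and form
$R$ by including each element of $G$ independently with probability $N^{-\varepsilon}$. With
probability tending to $1$ as $N\rightarrow\infty$, every $Y\subseteq G\setminus\{0\}$ that has sum
zero, has size divisible by $3$ and satisfies $|Y\triangle R|\leq N^{7/10}$ can be partitioned into
$3$-subsets with sum zero.

\item[(C)] (Molloy and Reed \cite{MolRee}.) Suppose that any two members of a family of $3$-sets
share at most one point, and that each point is in at most $\Delta$ members. Then the family can be
partitioned into $\Delta+O(\Delta^{2/3}\log^4\Delta)$ classes of pairwise disjoint sets.
\end{itemize}

We also need a variant of Schur's theorem that allows some elements to be uncoloured. Its proof
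combines Ramsey's theorem with recurrence, an idea familiar from Bergelson's density version of
Schur's theorem \cite{Ber}.

\begin{lemma}\label{schur}
For each $q\geq0$ there is an $\eta_q>0$ with the following property. If $r$ is an integer, and all
but at most $\eta_qN$ elements of an abelian group of order $N$ are coloured with $q$ colours, then
there are elements $x_0,x_1,x_2$ of the same colour with $x_0=x_1+rx_2$.
\end{lemma}

\begin{proof}
We use induction on $q$. The statement is vacuous for $q=0$ with $\eta_0=1/2$. For $q\geq1$, let
$\ell=\lceil2/\eta_{q-1}\rceil$, choose $t$ so that every $q$-colouring of the edges of $K_t$ contains
a monochromatic $K_\ell$, and let $\eta_q=\min\{\eta_{q-1}/2,t^{-2}\}$. If some colour class has at
most $\eta_{q-1}N/2$ elements, then we uncolour it and apply induction. So assume that every class is
larger than this.

Choose $g_1,\ldots,g_t$ independently and uniformly from the group. With positive probability every
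difference $g_j-g_i$ with $i<j$ is coloured. For such a choice there is a set of $\ell$ indices for
which all these differences lie in one colour class $Q$. The $\ell$ corresponding translates $Q+rg_i$
have total size greater than $N$, so $x_0+rg_i=x_1+rg_j$ for some $x_0,x_1\in Q$ and two of these
indices $i<j$. Take $x_2=g_j-g_i$.
\end{proof}

For the next three lemmas, fix $k$ and a Steiner triple system of order $v\equiv3\md6$ on $G\cup S$
with $|S|\leq k$ and at most $k$ exceptional triples. Let $N=|G|$. We assume that $N$ is sufficiently
large in terms of $k$, and implied constants depend only on $k$.

Let $Z$ consist of $0$ and the elements of $G$ that lie in an exceptional triple or in a triple with
two points of $S$. Then $|Z|=O(1)$. Let $X$ be the graph on $G$ in which two elements are adjacent
when the triple containing them meets $S$. Every vertex has degree at most $|S|$, with equality
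outside $Z$. If $x\notin Z$ and $y\in G\setminus\{x\}$ is not adjacent to $x$, then the triple
containing $x$ and $y$ is $\{x,y,-x-y\}$. This gives the following property.

\begin{itemize}
\item[($*$)] Let $x\in G\setminus Z$, $y\in G\setminus\{x\}$ and $z=-x-y$. If $z\in\{x,y\}$, then $y$
is adjacent to $x$. Otherwise, $y$ is adjacent to $x$ if and only if $z$ is.
\end{itemize}

Let $G[2]=\{x\in G:2x=0\}$. By ($*$), every element of $G[2]\setminus Z$ is adjacent to $0$, and so
$|G[2]|=O(1)$. We first show that the absence of a balanced set is the only possible reason for the
absence of a parallel class.

\begin{lemma}\label{complete}
If the system has a balanced set, then it has a parallel class.
\end{lemma}

\begin{proof}
Call a $3$-subset of $G$ with sum zero {\em good} if it is a triple of the system, and {\em missing}
otherwise. Each pair in a missing set is an edge of $X$ or lies in an exceptional triple, so each
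element of $G$ is in $O(1)$ missing sets. Since $|G[2]|=O(1)$, each element is in $N/2-O(1)$ good
triples.

Deleting the good triples from a balanced set leaves a balanced set of at most $2k$ triples. If it
does not cover $0$, add a good triple through $0$ that is disjoint from the others. The set $U$ of
uncovered points is now contained in $G\setminus\{0\}$, has sum zero, has size divisible by $3$, and
satisfies $|G\setminus U|=O(1)$. We must partition $U$ into good triples.

Let $\rho=N^{-\varepsilon}$, where $\varepsilon\leq1/10$ is as in (B). By (B) and Chernoff's bound
there is a set $R\subseteq G$ with $|R|\leq2\rho N$ that has the property in (B) and is such that each
element of $G$ lies in at least $\rho^2N/4$ good triples whose other two points are in $R\cap U$.

There are $O(\rho N)$ missing sets contained in $R$. For each such set $T=\{x,y,z\}$ in turn we choose
a $6$-set $Y_T\subseteq U\setminus R$, disjoint from those already chosen, such that both $Y_T$ and
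$Y_T\cup T$ can be partitioned into good triples. For $(a,b)\in G^2$, put $c=-a-b$ and consider the
array
$$\begin{array}{ccc}x&y&z\\ a&b&c\\ -x-a&-y-b&-z-c\end{array}$$
whose rows and columns all have sum zero. Each entry in the last two rows is uniformly distributed as
$(a,b)$ ranges over $G^2$. So only $O(\rho N^2)$ choices place one of these entries outside $U$, in
$R$ or in an earlier $6$-set. Because $|G[2]|=O(1)$, only $O(N)$ choices make two entries equal. Only
$O(N)$ choices make a column or one of the last two rows a missing set. For any other choice, the last
two rows form a suitable $Y_T$.

Let $W$ be obtained from $U$ by removing $R$ and all the sets $Y_T$, so that
$|G\setminus W|=O(\rho N)$. Let $M$ be the incidence matrix of the points of $W$ against the good
triples contained in $W$. Each point of $W$ is in $N/2-O(\rho N)$ of these triples. Hence
$MM^{\top}=\frac N2I+J+E$, where $J$ is the all-ones matrix and the absolute values of the entries in
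each row of $E$ sum to $O(\rho N)$. The matrix
$$\left(\tfrac N2I+J\right)^{-1}=\frac2N\left(I-\frac{J}{N/2+|W|}\right)$$
has absolute row sums at most $4/N$, and it maps the all-ones vector $\mathbf 1$ to
$\mathbf 1/(N/2+|W|)$. It follows that $MM^{\top}f=\mathbf 1$ has a solution whose entries are all
$(1+O(\rho))\frac2{3N}$. Thus $\omega=M^{\top}f$ assigns a value $(1+O(\rho))\frac2N$ to each good
triple in $W$, and the values at each point sum to $1$.

Retain each of these triples $T$ independently with probability $N\omega(T)/3$. By Chernoff's bound,
there is an outcome in which every point of $W$ is in $N/3+O(N^{3/5})$ retained triples. Apply (C) and
take a largest class. This gives disjoint good triples covering all but $O(N^{2/3}\log^4N)$ points of
$W$. As $\rho^2N\geq N^{4/5}$, we can greedily cover the remaining points of $W$ by disjoint good
triples that each use two points of $R\cap U$.

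The set $Y$ of unused points of $R\cap U$ has sum zero, has size divisible by $3$, and satisfies
$|Y\triangle R|\leq N^{7/10}$. So it can be partitioned into $3$-sets with sum zero. For each missing
set $T$ in this partition, use the partition of $Y_T\cup T$ into good triples instead. Partition each
of the other sets $Y_T$ into two good triples. This completes the required partition of $U$.
\end{proof}

\begin{lemma}\label{nottwo}
If the system has no balanced set, then $|S|=2$.
\end{lemma}

\begin{proof}
If $S$ is empty, then $N$ is odd and the empty set is balanced. If $|S|=1$, then $N\equiv2\md6$.
Since $|2G|=N/|G[2]|$, we can choose $x\in2G\setminus Z$. The equation $2y=-x$ has at least two
solutions, they differ from $x$, and by ($*$) they are adjacent to $x$. This is impossible because
$x$ has degree $1$. So suppose for a contradiction that $c=|S|\geq3$.

Let $\sigma$ be the sum of the elements of $G$ and let $r=(v-3)/2$, noting that $3$ divides $r$. For
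$s\in S$ and $x\in G\setminus Z$, let $w_s(x)$ be the weight of the triple containing $s$ and $x$. The
$r+1$ triples through $x$ contain every other point exactly once, and those that avoid $S$ have weight
zero. Hence
\begin{equation}\label{star}
\sum_{s\in S}w_s(x)=\sigma+rx.
\end{equation}

Let $A_s$ be the set of weights of the triples that consist of $s$ and two elements of $G$, and for
each $a\in A_s$ fix one such triple of weight $a$. Consider a solution of
\begin{equation}\label{target}
\sum_{s\in S}a_s=\sigma\qquad\text{with $a_s\in A_s$ for each $s\in S$.}
\end{equation}
The corresponding triples do not form a balanced set, so two of them intersect. For distinct
$s,s'\in S$, a given triple of this kind through $s$ meets at most two of those through $s'$. Thus
(\ref{target}) has $O(N^{c-2})$ solutions. By (A), there are sets $D_s\subseteq A_s$ of size $o(N)$
such that every solution has $a_s\in D_s$ for some $s$.

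Call $x\in G\setminus Z$ {\em usable} if $w_s(x)\notin D_s$ for all $s\in S$. By ($*$), a triple
$\{s,x,y\}$ of weight $a$ with $x\notin Z$ contains $-a$ or a neighbour of $-a$. So for given $s$ and
$a$ there are $O(1)$ elements $x$ with $w_s(x)=a$, and all but $o(N)$ elements of $G$ are usable. We
will obtain a contradiction by finding a solution of (\ref{target}) in which each $a_s$ is $w_s(x)$
for some usable $x$.

If a usable $x$ has $3x=0$, then (\ref{star}) is such a solution. So we may assume that $3x\neq0$ for
every usable $x$. Then $-2x$ is adjacent to $x$ by ($*$), and so $w_{s_0}(x)=-x$ for some $s_0\in S$.
There are at least two other neighbours of $x$. By ($*$) again, either two of them have sum $-x$, or
all of them satisfy $2y=-x$. In both cases there are distinct $s_1,s_2\in S\setminus\{s_0\}$ and
$\tau\in G[2]$ such that
$$w_{s_1}(x)+w_{s_2}(x)=x+\tau.$$
Colour $x$ with one such quadruple $(s_0,s_1,s_2,\tau)$. There are $O(1)$ colours, so by Lemma
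\ref{schur} there are usable elements $x_0,x_1,x_2$ of the same colour $(s_0,s_1,s_2,\tau)$ with
$x_0=x_1+rx_2$. Let $a_{s_0}=w_{s_0}(x_0)$, let $a_{s}=w_{s}(x_1)$ for $s\in\{s_1,s_2\}$, and let
$a_s=w_s(x_2)$ for all other $s$. By (\ref{star}),
$$\sum_{s\in S}a_s=-x_0+(x_1+\tau)+\big(\sigma+rx_2-(-x_2)-(x_2+\tau)\big)=\sigma,$$
which is the required contradiction.
\end{proof}

\begin{lemma}\label{two}
If $S=\{\infty_1,\infty_2\}$ and the system has no balanced set, then $G$ has a subgroup $K$ such that
$|K|=O(1)$, $|G|/|K|\in\N$, and the triples contained in $K\cup S$ form a seed.
\end{lemma}

\begin{proof}
Here $\gcd(N,6)=1$. Give an edge of $X$ colour $i$ if it forms a triple with $\infty_i$, so that edges
with a common vertex have different colours. For $g\neq0$ let $e_g=\{-g,2g\}$, a pair with sum $g$,
and let $\gamma(g)$ be its colour if it is an edge of $X$.

If $2g\notin Z$, then by ($*$) both $e_g$ and $e_{-2g}$ are edges at the vertex $2g$, and so
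$\gamma(g)\neq\gamma(-2g)$. The pairs $e_g$ and $e_{-g}$ are disjoint and have total sum zero. As there
is no balanced set, $\gamma(g)=\gamma(-g)$ whenever both are defined. Now let $T$ be an exceptional
triple, of weight $t$. For all but $O(1)$ elements $g$, the sets $T$, $e_g$ and $e_{-g-t}$ are pairwise
disjoint, and their total sum is zero. For these $g$ we have $\gamma(g)=\gamma(-g-t)$ whenever both are
defined.

Call $g$ {\em regular} if, for each weight $t$ of an exceptional triple, we have
\begin{equation}\label{regular}
\gamma(g+t)=\gamma(g),\qquad\text{and also}\qquad\gamma(-g)=\gamma(g)\neq\gamma(2g),
\end{equation}
with all of these values defined. We have shown that the number $b$ of elements that are not regular
is $O(1)$.

Suppose that the weight $t$ of an exceptional triple has order at least $2^{b+1}$. The sets
$\{jt:2^i\leq j<2^{i+1}\}$ for $i=0,\ldots,b$ are then disjoint, so one of them consists of regular
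elements. For that $i$, the first part of (\ref{regular}) gives $\gamma(2^it)=\gamma(2^{i+1}t)$, which
contradicts the second part. Therefore the subgroup $K_0$ generated by the weights of the exceptional
triples has order $O(1)$.

Let $K$ be any subgroup containing $K_0$ and let $x\in G\setminus K$. We claim that $x$ has one
neighbour in $-2x+K$ and one in $-x/2+K$. These cosets are distinct from each other, from $x+K$ and from
$K$. The triples through $x$ that lie in $G$ pair off the non-neighbours of $x$ in $G\setminus\{x\}$,
and since their weights are in $K$, they pair an element of $y+K$ with one of $-x-y+K$. So the
non-neighbours in $-x/2+K$ are paired among themselves, and as $|K|$ is odd this coset contains a
neighbour. The non-neighbours in $-2x+K$ are paired with elements of $(x+K)\setminus\{x\}$, so this
coset also contains a neighbour. This proves the claim, and $x$ has no further neighbours.

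It follows that the triple through $\infty_1$ and $\infty_2$ has its third point in $K$, and that no
edge of $X$ joins $K$ to $G\setminus K$. Hence the triples contained in $K\cup S$ form a Steiner triple
system. It is a seed, because a balanced set in it would be balanced in the whole system. It remains to
show that for each prime $p\notin\P$ the Sylow $p$-subgroup $G_p$ of $G$ has order at most
$(b+1)|K_0|$. We can then take $K$ to be generated by $K_0$ and all of these subgroups.

For $a\notin K_0$, the claim shows that the edges of $X$ between $-a+K_0$ and $2a+K_0$ form a perfect
matching $F_a$ between these cosets. Each vertex of $2a+K_0$ is on one edge of $F_a$ and one edge of
$F_{-2a}$. So if all edges of $F_a$ have one colour, then all edges of $F_{-2a}$ have the other.

Suppose that $p\notin\P$ and $|G_p|>(b+1)|K_0|$. Then there is an $a\in G_p\setminus K_0$ such that
every element of $a+K_0$ is regular. We have $F_a=\{e_g:g\in a+K_0\}$ and
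$F_{-a}=\{e_{-g}:g\in a+K_0\}$, and by (\ref{regular}) all of these edges have the same colour. Let
$p^j$ be the order of $a$ and let $\ell$ be the order of $-2$ modulo $p^j$. Then $\ell$ is $\ord_p(-2)$
times a power of $p$, so it is not divisible by $4$. If $\ell$ is odd, then $(-2)^\ell a=a$. If
$\ell\equiv2\md4$, then $(-2)^{\ell/2}a=-a$ because the units modulo $p^j$ form a cyclic group. In
either case an odd power of $-2$ takes $a$ to $a$ or $-a$. So $F_a$ or $F_{-a}$ has the colour opposite
to that of $F_a$, a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{converse}]
Let $C$ be the bound on $|K|$ given by Lemma \ref{two}, which depends only on $k$. Let $\M_k$ be the
set of integers $m\leq C$ for which there is a seed of size $m$ with at most $k$ exceptional triples.
If $v=mn+2$ with $m\in\M_k$ and $n\in\N$, then Lemma \ref{product} gives a system of order $v$ with
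defect at most $k$ and no parallel class.

Conversely, consider a system of sufficiently large order $v\equiv3\md6$ with defect at most $k$ and no
parallel class. By Lemma \ref{complete} it has no balanced set, and so $|S|=2$ by Lemma \ref{nottwo}.
Lemma \ref{two} now gives a subsystem which is a seed of some size $m\leq C$ with $(v-2)/m\in\N$. This
seed has at most $k$ exceptional triples, so $m\in\M_k$.
\end{proof}

\end{document}
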